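\documentclass{amsart}
\usepackage{amssymb,cmll,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\orth}{^\perp}
\newcommand{\tens}{\otimes}
\newcommand{\lo}{\multimap}
\newcommand{\ld}{\backslash}
\newcommand{\iso}{\simeq}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lg}{\mathsf{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Cc}{\mathrm{Cc}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Isomorphisms with or without negation and exchange]{Isomorphisms of Multiplicative-Additive Linear Logic, with or without Negation and Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di~Guardia and Laurent determined which formulas of multiplicative-additive linear logic (MALL) are isomorphic.
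We determine the isomorphisms themselves, all units included, in MALL and in its intuitionistic and non-commutative versions: between distributed formulas, invertible proofs are in bijection with isomorphisms of finite labelled trees.
This gives a finite equational theory for each of the four logics.
It also leads to proofs of the two conjectures of Di~Guardia and Laurent on symmetric monoidal closed categories with finite coproducts.
We axiomatize all 128 fragments of the intuitionistic commutative logic, and show that exactly 8 of them have no finite axiomatization.
Finally, deciding isomorphism is equivalent to identity testing for arithmetic formulas when exchange is allowed, and takes polynomial time when it is not.
\end{abstract}

\maketitle

%==================================================

\section{Introduction}

Two formulas $A$ and $B$ of a logic are \emph{isomorphic}, written $A\iso B$, when there are proofs from $A$ to $B$ and from $B$ to $A$ whose two composites are identities.
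This is much finer than equiprovability: an atom $X$ and the sum $X\oplus X$ prove each other without being isomorphic.
Two problems arise.
The first is to find equations that are \emph{sound} and \emph{complete}, meaning that they equate two formulas exactly when these are isomorphic.
The second, more demanding, is to list the invertible proofs.

Both are solved for the simply typed $\lambda$-calculus.
Its invertible terms are the hereditary permutations of Dezani-Ciancaglini~\cite{Dez76} (see~\cite{Alt26} for a recent direct proof), and Soloviev gave a finite equational theory for cartesian closed categories~\cite{Sol83}.
Sums change the picture: Fiore, Di~Cosmo and Balat showed that isomorphisms of types built from unit, product, arrow and sum have no finite axiomatization~\cite{FDB06}.

In linear logic~\cite{Gir87}, the first problem was solved for symmetric monoidal closed categories (SMCC) in~\cite{Sol93,DP97}, for the multiplicative fragment in~\cite{BDC99}, and for the polarized fragment in~\cite{Lau05}.
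The closest work to ours is by Di~Guardia and Laurent~\cite{DGL25}.
Their main theorem says that the isomorphic formulas of multiplicative-additive linear logic (MALL) are those equated by the laws of two commutative semirings.
They deduce the case of SMCC with finite products.
This deduction breaks down with coproducts since, as they show,
\begin{equation}\label{eq:example}
\top\lo(\top\oplus\top)\qquad\text{and}\qquad(0\with0)\lo0
\end{equation}
are isomorphic classically but not intuitionistically.
They leave two conjectures~\cite[Section~10 and Appendix~B]{DGL25}: a list of equations for SMCC with finite products and coproducts, and another for SMCC with finite coproducts only.

We solve both problems for four logics at once: MALL, its intuitionistic version IMALL, cyclic MALL (CyMALL), and the Lambek calculus with additives and units (FL).
Every formula can be rewritten into a \emph{distributed} one, to which we attach a finite labelled tree.
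Our main result, Theorem~\ref{th:main}, is that \emph{the invertible proofs between two distributed formulas are in bijection with the isomorphisms of their trees}.
It has the following consequences.
\begin{itemize}
\item The equations of Table~\ref{tab:eq} are sound and complete. For MALL this is the theorem of~\cite{DGL25}, which we do not use. For IMALL it is their first conjecture.
\item The automorphism group of every formula is computed, and a proof in any of the four logics is invertible as soon as it is invertible in MALL.
\item The second conjecture holds. More generally, the isomorphisms of a fragment of IMALL are finitely axiomatizable unless the fragment contains $\lo$ and $\oplus$ but neither $\tens$ nor $\with$, in which case they are not. Symmetry is essential in the second conjecture: without it there is no finite axiomatization.
\item Isomorphism is polynomial-time equivalent to identity testing for arithmetic formulas in MALL and IMALL, and is in $\mathsf P$ for CyMALL and FL.
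\end{itemize}

\begin{table}
\centering
\begin{tabular}{@{}lp{.8\textwidth}@{}}
\toprule
All logics & $(\oplus,0,\tens,1)$ is a semiring and $(\with,\top)$ is a commutative monoid\\
\midrule
CyMALL & $(\with,\top,\parr,\bot)$ is a semiring\\
MALL & the same, and $\tens$ and $\parr$ are commutative\\
FL & the six laws below, their mirror images for $/$, and $(A\ld C)/B=A\ld(C/B)$\\
IMALL & the six laws below with $\lo$ for $\ld$, and $\tens$ is commutative\\
\midrule
\multicolumn{2}{c}{$\begin{array}{r@{\;=\;}l@{\qquad}r@{\;=\;}l}
(A\tens B)\ld C & B\ld(A\ld C) & 1\ld C & C\\
(A\oplus B)\ld C & (A\ld C)\with(B\ld C) & 0\ld C & \top\\
A\ld(B\with C) & (A\ld B)\with(A\ld C) & A\ld\top & \top
\end{array}$}\\
\bottomrule
\end{tabular}
\medskip
\caption{The equational theories $\E(\Lg)$. In a semiring, addition is commutative and its unit is absorbing on both sides.}
\label{tab:eq}
\end{table}

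\subsection*{Sketch of the proof}
We stay in sequent calculus and use no proof-nets.
\begin{enumerate}
\item As in~\cite{DGL25}, we reduce to distributed formulas, and we rely on the theorem of Cockett and Pastro~\cite{CP05} that equal cut-free proofs of MALL differ by rule commutations.
\item We exhibit a class of proofs that contains the identity of each distributed formula and is closed under rule commutations. This sharpens the invariants of~\cite[Section~5.2]{DGL25}, and shows that the last rules of an identity are forced.
\item The last rules of an invertible proof are then forced as well: a rule applied on the wrong side would survive composition with the inverse. An induction gives an isomorphism of trees.
\item Step (3) constrains \emph{every} cut-free proof of the components of the isomorphism. It therefore applies to proofs that happen to be intuitionistic or non-commutative, and their extra structure can be read off.
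\end{enumerate}
Step (3) is in the spirit of Whitman's analysis of free lattices~\cite{Whi41} and of the theory of hereditary permutations.
The grouping of rules into phases comes from focusing~\cite{And92}, and isomorphisms of forests already describe the polarized case~\cite{Lau05}.
For unit-free distributed formulas of MALL, it is shown in~\cite[Section~8]{DGL25} that the proof-net of an isomorphism is a bijection between leaves, which comes close to our description in that case.

\subsection*{Outline}
Section~\ref{sec:def} presents the logics.
Sections~\ref{sec:dist} and~\ref{sec:id} carry out steps (1) and (2), and Section~\ref{sec:compl} steps (3) and (4).
Fragments and the second conjecture are treated in Section~\ref{sec:frag}, and complexity in Section~\ref{sec:dec}.

%==================================================

\section{Definitions}\label{sec:def}

We present the four logics so that each of their proofs is a proof of MALL with some extra information.
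We then recall what we need about equality of proofs.

\subsection{Four multiplicative-additive logics}

Formulas of MALL and CyMALL are built from \emph{literals} $X$ and $X\orth$ by the symbols $\tens,1,\oplus,0$ and their respective duals $\parr,\bot,\with,\top$.
Duality reverses the order of arguments, as in $(A\tens B)\orth=B\orth\parr A\orth$.
A formula is \emph{positive} if its main symbol is $\tens$, $1$, $\oplus$ or $0$, and \emph{negative} if its dual is positive.
Literals are neither.
The rules are:
\begin{gather*}
\frac{}{\vdash A\orth,A}\qquad
\frac{\vdash\Gamma,A\quad\vdash A\orth,\Delta}{\vdash\Gamma,\Delta}\qquad
\frac{\vdash\Gamma,A\quad\vdash\Delta,B}{\vdash\Delta,\Gamma,A\tens B}\qquad
\frac{}{\vdash1}\qquad
\frac{\vdash\Gamma,A_i}{\vdash\Gamma,A_1\oplus A_2}\\[1ex]
\frac{\vdash\Gamma,A,B}{\vdash\Gamma,A\parr B}\qquad
\frac{\vdash\Gamma}{\vdash\Gamma,\bot}\qquad
\frac{\vdash\Gamma,A\quad\vdash\Gamma,B}{\vdash\Gamma,A\with B}\qquad
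\frac{}{\vdash\Gamma,\top}
\end{gather*}
In MALL a sequent may be permuted arbitrarily, and in CyMALL~\cite{Yet90} only cyclically.
We leave these permutations implicit and always distinguish different occurrences of the same formula.

For the intuitionistic logics we use input and output formulas~\cite{Lam95}.
The \emph{output} formulas of FL are built from atoms $X$ by $\tens,1,\oplus,0,\with,\top$ and the divisions $A\ld B=A\orth\parr B$ and $B/A=B\parr A\orth$.
The \emph{input} formulas are their duals.
Each sub-formula carries its \emph{mark}, input or output, and duality exchanges the marks.
Marks are part of the formula, since they cannot always be recovered in the presence of $0$ and $\top$.

A proof of FL is a proof of CyMALL on marked formulas in which every sequent has exactly one output formula.
Reading $\vdash A_n\orth,\dots,A_1\orth,B$ as $A_1,\dots,A_n\vdash B$ gives the usual two-sided calculus, rule for rule.
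The logic IMALL is obtained in the same way from MALL, with the single division $\ld$, written $\lo$.
Throughout, $\Lg$ is any of the four logics.

\subsection{Transformations of proofs}\label{subsec:transfo}

Proofs of $\Lg$ are \emph{equal} if they are related by axiom-expansion and cut-elimination steps~\cite[Section~2.2]{DGL25} between proofs of $\Lg$.
A proof is \emph{normal} if it has no cut and its axioms are on literals.
We write $\id_A$ for the fully expanded axiom on $A$.
The following facts are standard~\cite{Lam69,Gir87,Yet90,Bie95}.
\begin{itemize}
\item[(F1)] Every proof of $\Lg$ is equal to a normal proof of $\Lg$.
\item[(F2)] Proofs of $\vdash A\orth,B$, up to equality, are the morphisms $A\to B$ of a category, composed by cut. Such a proof is also a morphism $B\orth\to A\orth$.
\item[(F3)] If a sequent contains a negative formula, the rule for that formula induces a bijection, up to equality, from tuples of proofs of its premises to proofs of the sequent. The inverse cuts with the dual positive rules applied to axioms.
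\end{itemize}
Forgetting marks and cyclic order turns a proof $\pi$ of $\Lg$ into a proof $|\pi|$ of MALL with the same rules.
This preserves equality and composition.

A \emph{rule commutation} in a cut-free proof of MALL exchanges a rule $r$ with a rule $s$ just above it whose principal formula lies in the context of $r$.
The full list is in~\cite[Section~2.2]{DGL25}.
It has the following features.
\begin{itemize}
\item Axioms and $1$-rules never commute. If $r$ and $s$ are $\tens$- or $\oplus$-rules, they always do.
\item If $r$ is a $\with$-rule, the same rule $s$ must end both of its premises.
\item If $r$ is a $\parr$-rule and $s$ a $\tens$-rule, both arguments of the $\parr$ must go to the same premise of $s$.
\item Commutations with a $\top$-rule may erase or create rules. Their conclusion contains $\top$ and a second formula that is neither a literal nor $0$.
\item All other commutations keep the sub-proofs above $r$ and $s$, up to duplicating one or merging two copies.
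\end{itemize}

\begin{thm}[{\cite[Theorem~5.1]{CP05}; see~\cite[Section~4 and Appendix~A]{DGL25} for a corrected proof}]\label{th:cp}
Two normal proofs of MALL are equal if and only if they are related by a finite sequence of rule commutations.
\end{thm}

We need no such theorem for the other three logics.

\subsection{Linear isomorphisms}

An \emph{isomorphism} of $\Lg$ is an invertible morphism of the category in (F2).
The theory $\E(\Lg)$ is given in Table~\ref{tab:eq}.
For FL and IMALL it is a theory on output formulas, which we transport to input formulas by duality.
We call the law for $(A\tens B)\ld C$ and its mirror image \emph{currying}.
In IMALL, currying and commutativity imply the \emph{swap} law $A\lo(B\lo C)=B\lo(A\lo C)$.

\begin{prop}[Soundness]\label{prop:sound}
Formulas equal in $\E(\Lg)$ are isomorphic in $\Lg$.
\end{prop}
\begin{proof}
The connectives are functorial, so $\iso$ is a congruence.
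Let $A$ be built from formulas $C_i$ by $\tens,1,\oplus,0$.
By (F3), morphisms $A\to B$ correspond, naturally in $B$, to families of proofs of $\vdash C_{i_k}\orth,\dots,C_{i_1}\orth,B$, with one proof for each monomial $C_{i_1}\cdots C_{i_k}$ in the expansion of $A$.
By the Yoneda lemma, two such formulas with the same mark and the same expansion are isomorphic, the order inside monomials being irrelevant in MALL and IMALL.
Every equation of Table~\ref{tab:eq} is of this kind, or is dual to one of this kind.
\end{proof}

%==================================================

\section{Reduction to distributed formulas}\label{sec:dist}

In this section we attach a tree to each distributed formula, and a proof to each isomorphism of trees.

\subsection{Distributed formulas and their trees}

\begin{defi}[{\cite[Section~5.1]{DGL25}}]
A formula is \emph{distributed} if no $\tens$ in it has an argument of the form $B\oplus C$, $1$ or $0$, no $\oplus$ has the argument $0$, and the dual conditions hold for $\parr$ and $\with$.
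\end{defi}

Each forbidden configuration is removed by a distributivity, unit or absorption law of $\E(\Lg)$; for a division, these are the laws of Table~\ref{tab:eq} with an additive connective or a unit.
We call these oriented laws the \emph{distribution rules}.
They terminate.
Indeed, give literals and units the weight $2$, and give a formula with arguments of weights $a$ and $b$ the weight $ab$ if it is multiplicative, and $a+b+1$ if it is additive; every rule then decreases the weight.
So each formula is equal in $\E(\Lg)$ to a distributed one, called a \emph{distributed form} of it.

A positive distributed formula $P$ is a bracketed sum of \emph{summands}.
Each summand is a bracketed tensor of \emph{factors}, which are literals or negative formulas, and are smaller than $P$.
The formula $0$ has no summand, and a summand $1$ has no factor.

\begin{defi}[Tree of a formula]
The tree $T(A)$ of a distributed formula $A$ is defined as follows.
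\begin{itemize}
\item If $A$ is a literal, it is one vertex labelled $A$.
\item If $A$ is positive, its root is labelled $+$ and has one child for each summand. The trees of the factors of that summand are attached to this child. In CyMALL and FL they are ordered from left to right. The summands are never ordered.
\item If $A$ is negative, it is $T(A\orth)$ with all signs, literals and marks dualized, and all orders reversed.
\end{itemize}
In IMALL and FL, the root of $T(A)$ also carries the mark of $A$, at every stage of this definition.
Isomorphisms of trees preserve labels, marks and orders.
\end{defi}

For instance, the formulas in~\eqref{eq:example} are $0\parr(\top\oplus\top)$ and $(\top\oplus\top)\parr0$.
Their trees are isomorphic in MALL but not in IMALL, since $0$ is an input in the first and an output in the second.

\begin{lem}\label{lem:tree_eq}
Distributed formulas with isomorphic trees are equal in $\E(\Lg)$.
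In IMALL the derivation needs only associativity and commutativity for connectives occurring in the formulas, swap if $\lo$ occurs, and currying if both $\lo$ and $\tens$ occur.
\end{lem}
\begin{proof}
We argue by induction on the tree.
Positive formulas are matched by rebracketing and reordering their summands and factors.
In MALL and CyMALL, negative formulas follow by duality.

In IMALL and FL it suffices to consider output formulas.
A negative one is a bracketed $\with$ of \emph{clauses}.
A clause is obtained from its \emph{head}, an atom or a positive formula, by dividing zero or more times by tensors of \emph{arguments}, which are atoms or negative formulas.
In the tree, the children of a clause are its head and the duals of its arguments, and only the head is marked output.
So an isomorphism of trees matches heads with heads and arguments with arguments.
In FL it also preserves the position of each argument relative to the head.
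By currying we may divide by one argument at a time.
We conclude by swap in IMALL, and by $(A\ld C)/B=A\ld(C/B)$ in FL.
\end{proof}

\subsection{Phases and rearrangements}

Let $M$ be a summand of a positive distributed formula $P$, with factors $N_1,\dots,N_k$, and let $\rho_j$ prove $\vdash\Gamma_j,N_j$.
The \emph{phase} $M\langle\rho_1,\dots,\rho_k\rangle$ is the proof of $\vdash\Gamma_k,\dots,\Gamma_1,P$ that builds $M$ from its \emph{premises} $\rho_j$ by $\tens$-rules (or by the $1$-rule if $k=0$), and then builds $P$ by $\oplus$-rules.
Put
\[\iota_M=M\langle\id_{N_1},\dots,\id_{N_k}\rangle .\]
The \emph{component} $f_M$ of a morphism $f:P\to B$ is the proof of $\vdash N_k\orth,\dots,N_1\orth,B$ obtained by cutting $\iota_M$ with $f$.
Thus $(\id_P)_M=\iota_M$.
By (F3), the components determine $f$ and can be chosen freely.

Suppose that $f_M=M'\langle\rho_1,\dots,\rho_l\rangle$ and $g_{M'}=M''\langle\tau_1,\dots,\tau_n\rangle$.
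The first phase is equal to the cut of the $\rho_j$ with $\iota_{M'}$.
Hence $(g\circ f)_M$ is the cut of the $\rho_j$ with $g_{M'}$.
Moving these cuts up through the second phase gives
\begin{equation}\label{eq:comp}
(g\circ f)_M=M''\langle\tau_1[\rho],\dots,\tau_n[\rho]\rangle ,
\end{equation}
where $\tau_h[\rho]$ is $\tau_h$ cut with each $\rho_j$ such that the dual of the $j$-th factor of $M'$ lies in the conclusion of $\tau_h$.

\begin{defi}[Rearrangement]
An isomorphism $\sigma:T(A)\to T(B)$ defines a morphism $\hat\sigma:A\to B$ of $\Lg$, as follows.
\begin{itemize}
\item For literals, $\hat\sigma$ is the axiom.
\item For positive formulas, $\hat\sigma_M$ is the phase on the summand $\sigma(M)$ whose premise for the factor $\sigma(N)$ is $\widehat{\sigma_N}$. Here $\sigma_N$ is the restriction of $\sigma$ to $T(N)$.
\item For negative formulas, $\hat\sigma$ is the proof defined by $\sigma^{-1}:T(B\orth)\to T(A\orth)$.
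\end{itemize}
\end{defi}

This is a proof of $\Lg$ because $\sigma$ preserves marks and orders.
By induction and~\eqref{eq:comp}, the map $\sigma\mapsto\hat\sigma$ preserves identities and composition.
In particular every $\hat\sigma$ is an isomorphism.

%==================================================

\section{Identities up to rule commutation}\label{sec:id}

This section takes place in MALL, and all formulas are distributed.
We show that in a proof equal to an identity, a positive rule can only copy a choice already made by a negative rule.
To record these choices we use prefixes of formulas, a partial form of the patterns of focusing~\cite{Zei08}.

\begin{defi}[Prefix]
The symbol $\bullet$ is a \emph{prefix} of every formula, and $()$ is a prefix of $1$.
If $u_1$ and $u_2$ are prefixes of $F_1$ and $F_2$, then $(u_1,u_2)$ is a prefix of $F_1\tens F_2$, and $\mathrm{in}_1u_1$ and $\mathrm{in}_2u_2$ are prefixes of $F_1\oplus F_2$.
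The \emph{holes} of a prefix $u$ of $F$ are the sub-formulas $G_1,\dots,G_m$ of $F$ at which $\bullet$ stands.
We write $S(F,u)$ for the sequent $\vdash G_m\orth,\dots,G_1\orth,F$.
\end{defi}

To \emph{refine} $u$ at a positive hole $G$ is to replace this $\bullet$ by $(\bullet,\bullet)$ if $G$ is a tensor, by $()$ if $G=1$, and by $\mathrm{in}_1\bullet$ or $\mathrm{in}_2\bullet$ if $G$ is a sum.
There is no refinement if $G=0$.
The premises of the rule for $G\orth$ in $S(F,u)$ are thus the sequents $S(F,u')$, for $u'$ a refinement of $u$ at $G$.

\begin{defi}[Copycat proofs]
The sets $\Cc(F,u)$ of normal proofs of $S(F,u)$ are defined inductively.
If $F$ is a literal, $\Cc(F,\bullet)$ consists of the axiom.
If $F$ is negative, $\Cc(F,\bullet)=\Cc(F\orth,\bullet)$.
If $F$ is positive, a proof is in $\Cc(F,u)$ when it ends in one of two ways:
\begin{itemize}
\item[(N)] with the rule for $G\orth$, where $G$ is a positive hole of $u$, and the premise for each refinement $u'$ at $G$ is in $\Cc(F,u')$;
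\item[(P)] provided $u\neq\bullet$, with the rule for $F$ named by the outermost constructor of $u$, and the premise for each immediate sub-prefix $u_i$ is in $\Cc(F_i,u_i)$.
\end{itemize}
\end{defi}

By induction on $F$, using (N) and then (P), we have $\id_F\in\Cc(F,\bullet)$.

\begin{lem}\label{lem:closed}
Each set $\Cc(F,u)$ is closed under rule commutations.
\end{lem}
\begin{proof}
By induction on the proof, it suffices to treat a commutation at the root, with $F$ positive.
We use twice that $F$ is distributed.

First, if $S(F,u)$ contains $\top$, then $0$ is a hole.
Since $0$ is not an argument of a $\tens$ or a $\oplus$, the sequent is $\vdash\top,0$.
No commutation has this conclusion, so the commutation involves no $\top$-rule.

Second, if $F$ is a tensor, all positive holes of $u$ are tensors.
So the only rule of type (N) that can be commuted with a $\tens$-rule on $F$ is a $\parr$-rule.

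Let $r$ be the lower rule and $s$ the upper one.

\emph{Case 1: $r$ is of type (N), at a hole $G$.}
Its premises are in the sets $\Cc(F,u')$.

Suppose $s$ is of type (N).
Its principal formula is in the context of $r$, so it acts at another hole of $u$.
Refinements at distinct holes commute.
The new proof therefore ends with two layers of rules of type (N) and is in $\Cc(F,u)$.

Suppose $s$ is of type (P).
Then $u\neq\bullet$.
Indeed, assume $u=\bullet$.
If $F$ is a sum, (P) prescribes different $\oplus$-rules in the two premises of $r$.
If $F$ is a tensor, $s$ separates the two arguments of the $\parr$.
If $F=1$, then $s$ is a $1$-rule.
None of these situations allows a commutation.
So $u$ has the same outermost constructor as its refinements, and $G$ is a hole of an immediate sub-prefix $u_i$.
After the commutation, $s$ is the rule (P) for $(F,u)$, and its premise on $F_i$ ends with the rule (N) for $(F_i,u_i)$ at $G$.
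The sub-proofs above are unchanged and correspond to the same prefixes as before.

\emph{Case 2: $r$ is of type (P).}
Then $s$ ends a premise in $\Cc(F_i,u_i)$, and its principal formula is the dual of a hole.
The formula $F_i$ is not a literal, since $s$ is not an axiom.
It is not negative either: every proof in $\Cc(F_i\orth,\bullet)$ would end by (N), with principal formula $F_i$.
So $F_i$ is positive, and $s$ is of type (N) at a hole of $u_i$, which is a hole of $u$.
After the commutation, $s$ is the rule (N) for $(F,u)$ at this hole.
Each of its premises ends with the rule (P) for the corresponding refinement.
\end{proof}

\begin{prop}[Rigidity of identities]\label{prop:rigid}
Let $P$ be a positive distributed formula.
\begin{itemize}
\item[(a)] Every normal proof equal to $\id_P$ ends with the rule for $P\orth$.
\item[(b)] Let $M$ be a summand of $P$ with factors $N_1,\dots,N_k$. Every normal proof equal to $\iota_M$ is a phase $M\langle\rho_1,\dots,\rho_k\rangle$, where $\rho_j$ has conclusion $\vdash N_j\orth,N_j$ and is equal to $\id_{N_j}$.
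\end{itemize}
\end{prop}
\begin{proof}
(a) By Theorem~\ref{th:cp} and Lemma~\ref{lem:closed}, such a proof is in $\Cc(P,\bullet)$, where (P) is not available.

(b) Let $u$ be the prefix of $P$ that selects $M$ and whose holes are the $N_j$.
No hole is positive, so only (P) is available until the factors are reached.
Hence $\Cc(P,u)$ consists of the phases $M\langle\rho_1,\dots,\rho_k\rangle$ with $\rho_j\in\Cc(N_j,\bullet)$, and it contains $\iota_M$.
By Case~2 above, a commutation whose lower rule is one of the rules building $P$ from the $N_j$ would require a positive hole.
So every commutation in a sequence starting from $\iota_M$ takes place inside one of the $\rho_j$.
We conclude by Theorem~\ref{th:cp}.
\end{proof}

%==================================================

\section{Completeness}\label{sec:compl}

We now transport rigidity from identities to isomorphisms, first in MALL and then in all four logics.

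\subsection{Last rules of an isomorphism}

In this subsection we work in MALL, and use the following observation.
\begin{itemize}
\item[$(*)$] If a proof ends with a $\tens$- or $\oplus$-rule on a formula $C$, and we cut it on a formula other than $C$, the result is equal to a normal proof ending with a rule on $C$.
\end{itemize}
To see this, commute the cut with that rule and normalize the premises.

\begin{lem}\label{lem:phase}
Let $P$ and $Q$ be positive distributed formulas, and let $f:P\to Q$ have a left inverse.
For each summand $M$ of $P$, every normal proof equal to $f_M$ is a phase on a summand of $Q$.
\end{lem}
\begin{proof}
Follow the proof upwards through the rules that decompose $Q$, stopping at the factors of $Q$.
A sequent met before a factor consists of a positive sub-formula $F$ of $Q$ and of duals of factors of $M$.
The latter are literals or positive formulas.

Suppose the rule proving such a sequent does not have $F$ as its principal formula.
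Because of $F$, it is neither an axiom nor a $1$-rule.
So it is a $\tens$- or $\oplus$-rule on $N\orth$, for some factor $N$ of $M$.
Only $\tens$- and $\oplus$-rules lie below it, so it commutes down to the root.
Now cut with the left inverse of $f$.
By $(*)$, the proof $\iota_M$ is equal to a normal proof ending with a rule on $N\orth$.
This contradicts Proposition~\ref{prop:rigid}(b).
\end{proof}

\begin{prop}\label{prop:step}
Let $f:A\to B$ be an isomorphism of MALL between distributed formulas.
Then $A$ and $B$ are both literals, both positive or both negative.
If they are positive, there exist
\begin{itemize}
\item a bijection $\alpha$ from the summands of $A$ to those of $B$,
\item for each summand $M$, a bijection, also written $\alpha$, from the factors of $M$ to those of $\alpha(M)$,
\item for each such factor $N$, an isomorphism $f^N:N\to\alpha(N)$,
\end{itemize}
with the following property.
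Every normal proof equal to $f_M$ is a phase on $\alpha(M)$, whose premise for $\alpha(N)$ has conclusion $\vdash N\orth,\alpha(N)$ and is equal to $f^N$.
\end{prop}
\begin{proof}
Let $g$ be the inverse of $f$.
Suppose that $A$ is positive and $B$ is not.
The conclusion $\vdash B\orth,A$ of $g$ then has no negative formula, unless $B\orth$ is negative, which is excluded since $B$ is not positive.
A normal proof of it cannot be an axiom or a $1$-rule, so it ends with a $\tens$- or $\oplus$-rule.
If this rule is on $A$, then by $(*)$ the identity $g\circ f$ is equal to a normal proof ending with a rule on $A$.
If it is on $B\orth$, then $B\orth$ is positive, and the identity $f\circ g$ is equal to a normal proof ending with a rule on $B\orth$.
Both contradict Proposition~\ref{prop:rigid}(a).
Applying this also to $g$ and to the duals of $f$ and $g$ proves the first claim.

Now let $A$ and $B$ be positive.
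Choose a normal proof for every component of $f$ and of $g$.
By Lemma~\ref{lem:phase}, all are phases.
Let $\alpha(M)$ be the summand selected by the proof of $f_M$.
For a factor $N$ of $M$, let $\alpha(N)$ be the factor of $\alpha(M)$ whose premise contains $N\orth$.
Define $\beta$ from $g$ in the same way.

Apply~\eqref{eq:comp} and normalize the premises.
We find that $\iota_M=(g\circ f)_M$ is equal to a normal phase on $\beta\alpha(M)$, in which $N\orth$ lies in the premise for $\beta\alpha(N)$.
By Proposition~\ref{prop:rigid}(b), $\beta\alpha$ is the identity on summands and on factors.
Symmetrically, so is $\alpha\beta$.
The premises of the chosen phases are therefore morphisms $f^N:N\to\alpha(N)$ and $g^{\alpha(N)}:\alpha(N)\to N$.
Their two composites are the premises given by~\eqref{eq:comp} for $g\circ f$ and $f\circ g$.
By Proposition~\ref{prop:rigid}(b) again, these are identities.

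Finally, $\alpha$ and the $f^N$ are the inverses of data read from the proofs chosen for $g$.
So they do not depend on the proofs chosen for the $f_M$.
\end{proof}

\subsection{Isomorphisms in the four logics}

\begin{thm}[Invertible proofs]\label{th:main}
Let $\Lg$ be MALL, IMALL, CyMALL or FL, and let $A$ and $B$ be distributed formulas of $\Lg$.
For a morphism $f:A\to B$ of $\Lg$, the following are equivalent:
\begin{itemize}
\item[(i)] $f$ is an isomorphism of $\Lg$;
\item[(ii)] $|f|$ is an isomorphism of MALL;
\item[(iii)] $f=\hat\sigma$ for an isomorphism $\sigma:T(A)\to T(B)$.
\end{itemize}
Moreover $\sigma$ is unique.
Hence $\sigma\mapsto\hat\sigma$ is a bijection, compatible with composition, from isomorphisms of trees to isomorphisms of $\Lg$.
\end{thm}
\begin{proof}
We know that (iii) implies (i), and (i) implies (ii).
Assume (ii).
We prove (iii) by induction on the total size of $A$ and $B$.
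In IMALL and FL these formulas have the same mark, since $\vdash A\orth,B$ has exactly one output.

We follow the three cases of Proposition~\ref{prop:step}.
If $A$ and $B$ are literals, a normal proof of $f$ is an axiom and we are done.
If they are negative, we regard $f$ as a morphism $B\orth\to A\orth$.
So we may assume them positive.
Let $\alpha$ be given by Proposition~\ref{prop:step} for $|f|$.

Fix a summand $M$ of $A$, with factors $N_1,\dots,N_k$.
By (F1), $f_M$ is equal in $\Lg$ to a normal proof $\pi$.
Then $|\pi|$ is a normal proof equal to $|f|_M$.
So $\pi$ is a phase on $\alpha(M)$, and its premises are morphisms $\rho_j:N_j\to\alpha(N_j)$ of $\Lg$ with $|\rho_j|$ invertible.
By induction, $\rho_j=\widehat{\sigma_j}$ for an isomorphism $\sigma_j:T(N_j)\to T(\alpha(N_j))$.

In CyMALL and FL, the conclusion of a phase lists the contexts of its premises from the last to the first.
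As the conclusion of $\pi$ is $\vdash N_k\orth,\dots,N_1\orth,B$ up to a cyclic permutation, $\alpha(N_j)$ is the $j$-th factor of $\alpha(M)$.
So $\alpha$ preserves the order of factors in these two logics.

Thus $\alpha$ and the $\sigma_j$, for all $M$, form an isomorphism $\sigma:T(A)\to T(B)$.
We have $f_M=\hat\sigma_M$ in $\Lg$ for every $M$, hence $f=\hat\sigma$.

For uniqueness, we show by the same induction that $|\hat\sigma|=|\hat\tau|$ implies $\sigma=\tau$.
In the positive case, apply Proposition~\ref{prop:step} to the phases defining $\hat\sigma$ and $\hat\tau$, with their premises normalized.
It shows that $\sigma$ and $\tau$ agree on summands and factors, and that $|\widehat{\sigma_N}|=|\widehat{\tau_N}|$ for each factor $N$.
\end{proof}

Every formula is isomorphic to its distributed forms by Proposition~\ref{prop:sound}.
So the theorem describes the isomorphisms between arbitrary formulas, and (i) and (ii) are equivalent for all morphisms.

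\begin{thm}[Equational completeness]\label{th:eq}
In each of the four logics, $A\iso B$ if and only if $A$ and $B$ are equal in $\E(\Lg)$.
\end{thm}
\begin{proof}
One direction is Proposition~\ref{prop:sound}.
If $A\iso B$, their distributed forms are isomorphic.
These have isomorphic trees by Theorem~\ref{th:main}, so they are equal in $\E(\Lg)$ by Lemma~\ref{lem:tree_eq}.
\end{proof}

We say that two formulas are isomorphic \emph{in a class of categories} if they denote isomorphic objects in every member of the class, for every interpretation of the atoms.
The first half of the next statement is the first conjecture of~\cite{DGL25}.

\begin{cor}\label{cor:conj1}
The theory $\E(\mathrm{IMALL})$ is sound and complete for isomorphisms in SMCC with finite products and coproducts.
The theory $\E(\mathrm{FL})$ is sound and complete for isomorphisms in monoidal biclosed categories with finite products and coproducts.
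\end{cor}
\begin{proof}
The equations hold in these categories by adjointness.
Conversely, the output formulas and the proofs of each logic form a category of the corresponding class~\cite{Lam69,Bie95}, to which Theorem~\ref{th:eq} applies.
\end{proof}

\subsection{Polynomials and automorphisms}

Let $V$ be the set of isomorphism classes of trees of literals and of negative distributed formulas.
We treat its elements as variables, commuting in MALL and IMALL and non-commuting otherwise.
To a formula $A$ we attach a polynomial $p(A)$ in these variables, with coefficients in $\N$.
If a distributed form of $A$ is not positive, $p(A)$ is the variable given by its tree.
Otherwise $p(A)$ is the sum, over its summands, of the product of the variables of their factors; this is never a single variable.

By Theorem~\ref{th:main}, $p(A)$ is well defined, and for formulas with the same mark
\begin{equation}\label{eq:poly}
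A\iso B\iff p(A)=p(B).
\end{equation}
Moreover $p$ sends $\oplus,0,\tens,1$ to $+,0,\times,1$, since sums and tensors of distributed formulas are distributed by expanding them.

\begin{cor}[Automorphism groups]
A literal has only the identity automorphism, and $\Aut(A\orth)\cong\Aut(A)$.
Write $p(A)=\sum_\mu c_\mu\,\mu$ with distinct monomials $\mu$, and let $d(\mu,v)$ be the degree of $v$ in $\mu$.
In MALL and IMALL,
\[\Aut(A)\;\cong\;\prod_\mu\Big(\prod_{v}\Aut(v)\wr\mathfrak S_{d(\mu,v)}\Big)\wr\mathfrak S_{c_\mu}.\]
In CyMALL and FL, the inner wreath product is replaced by $\Aut(v)^{d(\mu,v)}$.
\end{cor}
\begin{proof}
These are the automorphism groups of the corresponding trees.
\end{proof}

%==================================================

\section{Monoidal closed categories with finite coproducts}\label{sec:frag}

Without $\with$, the formula $(A\oplus B)\lo C$ has no distributed form in the language.
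So completeness for a fragment does not follow by restricting Theorem~\ref{th:eq}.
We treat all fragments of IMALL, and then the role of symmetry.

\subsection{Fragments of IMALL}

Let $S\subseteq\{\tens,1,\oplus,0,\with,\top,\lo\}$.
If $S$ contains $0$ and $\lo$ but not $\top$, we let $\top$ abbreviate $0\lo0$ and count it as a symbol of $S$.
Let $\I_S$ consist of those equations, among swap and the axioms of $\E(\mathrm{IMALL})$, that use only symbols of $S$.
Call $S$ \emph{exceptional} if it contains $\lo$ and $\oplus$ but neither $\tens$ nor $\with$.
This is the case for 8 of the 128 subsets.

Write $nA$ for a sum of $n\geq1$ copies of $A$.
For each prime $q$, the following equation is an isomorphism of IMALL, by currying and distributivity:
\[(qA)\lo(B\lo C)=A\lo((qB)\lo C).\tag{$E_q$}\]

\begin{thm}[Completeness for fragments]\label{th:frag}
Consider the isomorphisms of IMALL between formulas over $S$, and equational derivations within the language $S$.
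\begin{itemize}
\item If $S$ is not exceptional, the finite theory $\I_S$ is sound and complete.
\item If $S$ is exceptional, $\I_S$ together with all the $E_q$ is sound and complete, and no finite set of equations is.
\end{itemize}
\end{thm}
\begin{proof}
Soundness is clear.
For completeness we may treat an abbreviated $\top$ as primitive, and substitute $0\lo0$ for it in the resulting derivation.
The only distribution rule that can then leave the language is the one for $(A\oplus B)\lo C$.
If $\with\in S$, or if $S$ lacks $\lo$ or $\oplus$, we can distribute within $S$, and we conclude by Theorem~\ref{th:main} and Lemma~\ref{lem:tree_eq}.
Assume from now on that $\lo,\oplus\in S$ and $\with\notin S$.

\emph{Reduced formulas.}
Apply all the other distribution rules, and call the result \emph{reduced}.
A positive reduced formula is a sum of tensors, without redundant units, of factors that are atoms, $\top$ or implications.
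A reduced implication has the form
\[L_1\lo\cdots\lo L_m\lo Q,\qquad m\geq1,\]
where the $L_i$ are reduced and different from $0$ and $1$, and $Q$ is an atom or a positive reduced formula.
A simultaneous induction gives two facts.
\begin{itemize}
\item A positive reduced formula is distributed by distributing its factors. So it stays positive, and its polynomial is $0$ or $1$ only if it is the formula $0$ or $1$.
\item A reduced implication distributes to a negative formula other than $\top$. It has one clause for each monomial of $p(L_1)\cdots p(L_m)$, counted with multiplicity. The monomial gives the arguments, and the head is a distributed form of $Q$.
\end{itemize}
For the second fact, note that the product is neither $0$ nor $1$, because no $p(L_i)$ is.

\emph{Completeness.}
We show that isomorphic reduced formulas are provably equal, by induction on the height of their common tree.
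By the two facts, they are both the same atom, both $\top$, both positive or both implications.
The positive case follows from associativity, commutativity and the induction hypothesis.

Consider $L_1\lo\cdots\lo L_m\lo Q$ and $L'_1\lo\cdots\lo L'_n\lo Q'$.
An isomorphism of trees matches clauses, heads and arguments, and there is at least one clause.
Hence
\[Q\iso Q'\qquad\text{and}\qquad p(L_1)\cdots p(L_m)=p(L'_1)\cdots p(L'_n).\]
Every factor of an $L_i$ or an $L'_j$ occurs as an argument of some clause.
By induction we may therefore assume that $Q=Q'$, and that isomorphic factors of the $L_i$ and $L'_j$ are identical.

If $\tens\in S$, currying turns the two formulas into $L\lo Q$ and $L'\lo Q$, where $L$ and $L'$ are the tensors of the $L_i$ and of the $L'_j$.
These expand to the same sum of monomials, so they are equal in $\I_S$.

If $\tens\notin S$, each $p(L_i)$ has degree at most one.
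Up to associativity and commutativity, $L_i=c_iK_i$, where the coefficients of $p(K_i)$ have greatest common divisor $1$.
Then either $K_i=1$, or $p(K_i)$ is irreducible in $\mathbb Z[V]$.
By unique factorization, the product of the $p(L_i)$ determines $c=c_1\cdots c_m$ and the multiset of non-constant $p(K_i)$.
Using swap and the $E_q$, we put the non-constant $K_i$ first, in a fixed order, and move all prime factors of $c$ to the first antecedent.
We then delete the remaining antecedents $1$.
Both formulas reach the same result.

\emph{No finite axiomatization.}
Let $S$ be exceptional.
By completeness, a finite sound set of equations follows from $\I_S$ and finitely many $E_q$.
It thus suffices to give, for each prime $\ell$, an algebra that satisfies $\I_S$ and all $E_q$ with $q\neq\ell$, but not $E_\ell$.
Take $\N$, with $\oplus$ as addition, $0$ as $0$, both $1$ and $\top$ as $1$, and
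\[a\lo c=\begin{cases}1&\text{if $\ell^2$ divides $a$,}\\ c&\text{otherwise.}\end{cases}\]
The laws of $\oplus$ and swap hold, as do $1\lo c=c$, $0\lo c=\top$ and $a\lo\top=\top$.
For $q\neq\ell$, the number $\ell^2$ divides $qa$ exactly when it divides $a$, so $E_q$ holds.
But for $A=\ell$, $B=1$ and $C=0$, the two sides of $E_\ell$ have the values $1$ and $0$.
\end{proof}

We obtain the second conjecture of~\cite{DGL25}.

\begin{cor}\label{cor:conj2}
Isomorphisms in SMCC with finite coproducts are axiomatized by the commutative semiring laws for $(\oplus,0,\tens,1)$ and
\[(A\tens B)\lo C=A\lo(B\lo C),\qquad 1\lo C=C,\qquad 0\lo C=0\lo D.\]
\end{cor}
\begin{proof}
The equations are sound, the last one because both sides are terminal.
For $S=\{\tens,1,\oplus,0,\lo\}$ they imply $\I_S$; in particular $A\lo\top=(A\tens0)\lo0=\top$.
The category of IMALL belongs to the class, so Theorem~\ref{th:frag} gives completeness.
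\end{proof}

\subsection{The non-symmetric case}

Corollary~\ref{cor:conj1} holds with or without symmetry.
This is not so for Corollary~\ref{cor:conj2}.

\begin{thm}
Consider isomorphisms in monoidal biclosed categories with finite coproducts, in the language $\{\tens,1,\oplus,0,\ld,/\}$, with $\top$ abbreviating $0\ld0$.
They are axiomatized by the axioms of $\E(\mathrm{FL})$ not containing $\with$, together with
\[(qA)\ld C/B=A\ld C/(qB)\tag{$E'_q$}\]
for all primes $q$.
They have no finite axiomatization.
\end{thm}
\begin{proof}
Both sides of $E'_q$ represent the functor $Z\mapsto\hom(A\tens Z\tens B,C)^q$, so the equations are sound.

For completeness, we repeat the previous proof in FL; only the case of divisions changes.
A reduced division is provably equal to $L\ld Q/R$, where $L$ and $R$ are the tensors (possibly $1$) of its left and right divisors.
Its distributed form has one clause with head $Q$ for each pair of a monomial of $p(L)$ and a monomial of $p(R)$.
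So its tree determines the tree of $Q$, and the non-zero matrix whose entries are the products of a coefficient of $p(L)$ and a coefficient of $p(R)$.
Write $p(L)=a\lambda$ and $p(R)=b\mu$, where $a$ and $b$ are the greatest common divisors of the coefficients.
The matrix has rank one, and it determines $\lambda$, $\mu$ and $ab$.
After expanding $L$ and $R$, the $E'_q$ allow us to move $b$ to the left.
Isomorphic divisions thus reach the same result.

Finally, fix a prime $\ell$.
Take the semiring $\N$ with $\top=1$.
Let $a\ld c$ be $1$ if $\ell$ divides $a$, and $c$ otherwise.
Let $c/a$ be $1$ if $a=0$, and $c$ otherwise.
Currying holds since $\ell$ is prime and $\N$ has no zero divisors.
The other axioms are immediate, as is $E'_q$ for $q\neq\ell$.
But $E'_\ell$ fails for $A=B=1$ and $C=0$.
\end{proof}

%==================================================

\section{Deciding isomorphisms}\label{sec:dec}

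Distributed forms can be exponentially large, but there is no need to compute them.
An \emph{arithmetic formula} is a term built from variables and the constants $0,1,-1$ by $+$ and $\times$.
\emph{Identity testing} asks whether it denotes the zero polynomial over $\mathbb Z$.
For commuting variables this can be decided in randomized polynomial time~\cite{Sch80}.
For non-commuting variables it can be decided in deterministic polynomial time~\cite{RS05}.

\begin{thm}
In MALL and IMALL, deciding $A\iso B$ is equivalent, under polynomial-time Turing reductions, to identity testing for arithmetic formulas in commuting variables.
In particular it is in $\mathsf{BPP}$.
In CyMALL and FL it is in $\mathsf P$.
\end{thm}
\begin{proof}
We treat the sub-formulas of $A$ and $B$ by increasing size, each together with its dual.
For each treated formula $C$ we build an arithmetic formula $e(C)$ denoting $p(C)$, with no more nodes than $C$.
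We maintain that distinct variable names stand for distinct elements of $V$, each of the form $p(D)$ for a treated formula $D$.

Each literal has its own variable.
In any other dual pair, let $C$ be the positive member.
We obtain $e(C)$ as $0$, as $1$, or as the sum or product of the terms for its arguments.
By~\eqref{eq:poly}, identity tests tell us whether $C\iso D$ for some previously treated $D$.
If so, put $e(C\orth)=e(D\orth)$.
If not, $p(C)$ is not a single variable, by the invariant.
Then the distributed forms of $C$ are positive, and $p(C\orth)$ is a variable.
This variable is new, because $C\orth\iso D$ would give $C\iso D\orth$.
We let $e(C\orth)$ be a fresh name.

A final test compares $e(A)$ with $e(B)$.
We have made quadratically many tests on terms with linearly many nodes, which gives all the upper bounds.

Conversely, take an arithmetic formula $t$ in commuting variables.
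It can be given logarithmic depth in polynomial time~\cite{Bre74}.
Write each sub-term $s$ as a difference $s^+-s^-$ of terms without $-1$, using $(s+s')^\pm=s^\pm+s'^\pm$ and $(ss')^\pm=s^+s'^\pm+s^-s'^\mp$.
This at most doubles the depth, so $t^+$ and $t^-$ have polynomial size.
Read them as formulas over $\oplus,0,\tens,1$, with the variables as atoms.
By~\eqref{eq:poly}, they are isomorphic exactly when $t$ denotes zero.
\end{proof}

%==================================================

\section{Conclusion}

In multiplicative-additive linear logic, with or without negation and exchange, an invertible proof between distributed formulas only permutes summands and factors, at every depth.
In contrast with the cartesian case, sums bring no unexpected isomorphism.
Finite axiomatizations are lost only in some languages that are too poor to express the distributed forms.

The argument needs a precise description of proof equality in one place only, Proposition~\ref{prop:rigid}, and only for MALL.
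We have not treated structural rules or exponentials, for which that proposition would have to be reconsidered.
Lemma~\ref{lem:phase} assumes only a left inverse, so it also constrains the retractions of MALL, though it does not characterize them.

%==================================================

\end{document}
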